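# A short proof of the quantum integrability of the deformed elliptic Calogero–Moser system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the quantum integrals of the deformed elliptic Calogero–Moser operator. Their commutation with the Hamiltonian follows from one application of the residue theorem and one formal integration by parts. This yields a short proof of Khodarinova's integrability theorem, including her explicit integral. The same proof covers three species of particles, with any number of each.

## 1. Introduction

Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions of a lattice $\Lambda\subset\mathbb C$. Recall that $\sigma(z)=z+O(z^5)$ and $\zeta(z)=1/z+O(z^3)$. For $n\ge2$, a constant $c\in\mathbb C$ and nonzero complex masses $m_1,\dots,m_n$, put

$$
H=-\sum_{i=1}^n\frac{\partial_i^2}{m_i}+V(x),\qquad V(x)=2c\sum_{i<j}m_im_j\,\wp(x_i-x_j),\qquad \partial_i=\frac{\partial}{\partial x_i}.
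$$

We call $H$ *integrable* if it belongs to a family of $n$ commuting, algebraically independent differential operators. It is *algebraically integrable* if such a family extends to a commutative algebra of differential operators whose generic joint eigenspaces are one-dimensional.

### Known results

Chalykh, Feigin and Veselov [CFV] introduced the case

$$
c=m(m+1),\qquad m_1=1/m,\qquad m_2=\dots=m_n=1\qquad(m\neq0). \tag{1}
$$

They proved integrability of its rational and trigonometric degenerations. Their conjecture for the elliptic case was proved by Khodarinova.

**Theorem K** ([K, Theorems 1–3]). *Assume (1), and put $\theta=\sum_i m_ix_i$.*

*(a) An explicit, recursively defined operator $J$ of order $n$ (recalled in §4) commutes with $H$.*

*(b) The operators $L_k=\operatorname{ad}_\theta^kJ$, $0\le k<n$, commute with each other and with $H$.*

*(c) $H$ is integrable, and it is algebraically integrable if $m$ is an integer.*

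The proof in [K] is the only one I know of. It is an induction on $n$ through six lemmas. The central lemma is a long coefficient-by-coefficient verification of an operator identity involving the Laurent coefficients of $\wp$. Algebraic integrability is then deduced from a general criterion of Chalykh, Etingof and Oblomkov [CEO].

Other work treats neighbouring systems.

- Sergeev and Veselov proved integrability for two species of particles in the rational and trigonometric cases [SV1], and later simplified the proof [SV2].
- Gaiotto and Rapčák [GR] found a rational system with three species. Berest and Chalykh [BC] proved its integrability within a general theory.
- Hallnäs, Langmann, Noumi and Rosengren [HLNR] proved integrability of the elliptic *difference* operators with two species, for generic parameters, starting from Ruijsenaars' theta function identity. To obtain integrability of $H$ this way, one would also have to control a non-relativistic limit of the whole family.
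- The two-species elliptic differential operator has been studied by gauge theory methods in [CKL].

### What is new

Let $t=(t_1,\dots,t_n)$, and write $y=x+t$ throughout. Define

$$
R_{ij}=\frac{\sigma(x_i-x_j)\,\sigma(y_i-y_j)}{\sigma(x_i-y_j)\,\sigma(y_i-x_j)},\qquad
G(x,t)=\prod_i\Big(\frac{t_i}{\sigma(t_i)}\Big)^{m_i+1}\prod_{i<j}R_{ij}^{\,c\,m_im_j}.
$$

Each factor is a power series in $t$ with constant term $1$. Let $\langle\cdot\rangle$ be the linear map from power series in $t$ to formal power series in one variable $s$, defined term by term by

$$
\langle t_1^{\alpha_1}\cdots t_n^{\alpha_n}\rangle=s^{\alpha_1+\dots+\alpha_n}\prod_{i=1}^n\ \prod_{r=0}^{\alpha_i-1}\Big(1-\frac r{m_i}\Big). \tag{2}
$$

Expanding $f(x+t)$ by Taylor's formula, define differential operators $I_k$ of order at most $k$ by

$$
I(s)f=\sum_{k\ge0}s^kI_kf=\big\langle\, G(x,t)\,f(x+t)\,\big\rangle. \tag{3}
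$$

**Theorem 1.** *Suppose that*

$$
(m_i-1)(c\,m_i^2-m_i-1)=0\qquad\text{for all } i. \tag{4}
$$

*Then the $I_k$ have elliptic coefficients and commute with each other, $H=2I_2-I_1^2$, and $I_1,\dots,I_n$ are algebraically independent. In particular, $H$ is integrable.*

For $c=m(m+1)$, condition (4) says that each mass equals $1$, $1/m$ or $-1/(m+1)$. So Theorem 1 covers (1). It also covers the two-species elliptic system left open in [K, §7] and the elliptic version of the three-species system. I have not found a proof for these two extensions in the literature.

Theorem 1 is proved from scratch in §2. The proof has no induction on $n$, no subsystems and no recursively defined constants, and it does not assume integrability of the undeformed system. In §3 we obtain the rest of Theorem K(c) from [CEO], as [K] does. In §4 we identify $J$ as a linear combination of the $I_k$, which gives (a) and (b).

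**Sources of the ideas.** Formula (3) is modelled on Baxter $Q$-operators, which are integral operators built from kernel functions (see [H]). Here the integral is replaced by a formal expansion at $y=x$. When $cm_i^2=m_i+1$ for all $i$, Lemma 2 below is essentially a case of Langmann's kernel identity [L], which extends an identity of Sen. For other masses the lemma has an error term, and the key observation is that $\langle\cdot\rangle$ annihilates this term under (4). Step 3 is the argument of Berezin and Oshima [O], also used in [K].

## 2. Proof of Theorem 1

From now on, $\partial_i$ is the derivative in $x_i$ at fixed $t$. The series $G$ has three evident properties.

- **(G1)** Its Taylor coefficients are elliptic in each $x_i$, and $\sum_i\partial_iG=0$. Indeed, for fixed $t$, $R_{ij}$ is an elliptic function of $x_i-x_j$.
- **(G2)** $\partial_iG$ is divisible by $t_i$. Indeed, $R_{ij}=1$ if $t_i=0$ or $t_j=0$.
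- **(G3)** $G(-x-t,t)=G(x,t)$. Indeed, $(x,y)\mapsto(-y,-x)$ fixes $t$ and every $R_{ij}$.

Put $\nabla_i=\partial_{t_i}-(m_i+1)/t_i$. For a power series $u$ in $t$, formula (2) gives two rules, both immediate on monomials:

$$
\langle t_i^2u\rangle=0\qquad\text{if } m_i=1, \tag{5}
$$

$$
s\,\langle\nabla_iu\rangle=-m_i\langle u\rangle\qquad\text{if } t_i \text{ divides } u. \tag{6}
$$

Rule (6) is our integration by parts.

### Step 1. A kernel identity

Regard

$$
K=G\prod_it_i^{-m_i-1}=\prod_i\sigma(y_i-x_i)^{-m_i-1}\prod_{i<j}R_{ij}^{\,c\,m_im_j}
$$

as a function of independent variables $x$ and $y$, with any local choice of branches. Let $H_x$ and $H_y$ denote $H$ acting in $x$ at fixed $y$, and in $y$ at fixed $x$.

**Lemma 2.** *For arbitrary nonzero masses, $(H_x-H_y)K=EK$, where*

$$
E=\sum_i(c\,m_i^2-m_i-1)\,t_i^2\,E_i(x,t)
$$

*and the $E_i$ are power series in $t$.*

*Proof.* Take $x,y$ generic. Consider the elliptic function

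$$
\phi(z)=\sum_jm_j\big(\zeta(z-x_j)-\zeta(z-y_j)\big),
$$

and let $\phi_i$ be the same sum without the term $j=i$. Put

$$
a_i=\phi_i(x_i)^2-\phi_i(y_i)^2,\qquad b_i=2\zeta(t_i)\big(\phi_i(y_i)-\phi_i(x_i)\big),\qquad d_i=\phi_i'(x_i)+\phi_i'(y_i).
$$

The logarithmic derivatives of $K$ are

$$
\frac{\partial\log K}{\partial x_i}=c\,m_i\phi_i(x_i)+(m_i+1)\zeta(t_i),\qquad
\frac{\partial\log K}{\partial y_i}=-c\,m_i\phi_i(y_i)-(m_i+1)\zeta(t_i).
$$

Hence

$$
\frac1{m_iK}\Big(\frac{\partial^2K}{\partial x_i^2}-\frac{\partial^2K}{\partial y_i^2}\Big)=c\,\big(c\,m_ia_i-(m_i+1)b_i+d_i\big).
$$

Also $c\sum_im_id_i=V(y)-V(x)$, because the mixed terms $\wp(x_i-y_j)$ cancel in pairs. Therefore

$$
E=-c\sum_i\big(c\,m_ia_i-(m_i+1)(b_i-d_i)\big). \tag{7}
$$

We eliminate the $a_i$ by applying the residue theorem to $\phi^3$. At the poles of $\phi$,

$$
\begin{aligned}
\phi(x_i+h)&=\phantom{-}m_i/h+\big[\phi_i(x_i)+m_i\zeta(t_i)\big]+\big[\phi_i'(x_i)+m_i\wp(t_i)\big]h+\cdots,\\
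\phi(y_i+h)&=-m_i/h+\big[\phi_i(y_i)+m_i\zeta(t_i)\big]+\big[\phi_i'(y_i)-m_i\wp(t_i)\big]h+\cdots.
\end{aligned}
$$

The residue of $(\mu/h+A+Bh+\cdots)^3$ is $3(\mu A^2+\mu^2B)$. The residues of an elliptic function sum to zero, so

$$
\sum_im_ia_i=\sum_im_i^2(b_i-d_i).
$$

Substituting this in (7) gives

$$
E=-c\sum_i(c\,m_i^2-m_i-1)(b_i-d_i).
$$

Finally, $b_i$ and $d_i$ are power series in $t$, and both equal $2\phi_i'(x_i)+t_i\phi_i''(x_i)$ modulo $t_i^2$. ∎

### Step 2. The $I_k$ commute with $H$

In the coordinates $(x,t)$, the derivatives in $H_x$ and $H_y$ become $\partial_i-\partial_{t_i}$ and $\partial_{t_i}$. Removing the factor $\prod_i t_i^{-m_i-1}$ from $K$ turns $\partial_{t_i}$ into $\nabla_i$. With $H$ now acting in $x$ at fixed $t$, Lemma 2 reads

$$
HG-V(y)G=EG-2\sum_im_i^{-1}\nabla_i\partial_iG.
$$

Let $f$ be holomorphic near a generic point $x$, and put $F=f(x+t)$. Since $\partial_iF=\partial_{t_i}F$, the Leibniz rule gives

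$$
\begin{aligned}
H(GF)-G\cdot(Hf)(x+t)&=\big(HG-V(y)G\big)F-2\sum_im_i^{-1}(\partial_iG)\,\partial_{t_i}F\\
&=EGF-2\sum_im_i^{-1}\nabla_i(F\,\partial_iG).
\end{aligned}
$$

Apply $s\langle\cdot\rangle$. The left side becomes $s[H,I(s)]f$. By (4) and (5), $\langle EGF\rangle=0$. By (G2), rule (6) applies to the remaining terms. So, by (G1),

$$
s\,[H,I(s)]f=2\Big\langle F\sum_i\partial_iG\Big\rangle=0.
$$

### Step 3. The $I_k$ commute with each other

Suppose $P=[I_k,I_l]$ is nonzero, with principal symbol $\chi(x,\xi)$. By (G1), $P$ has elliptic coefficients, and by Step 2, $[H,P]=0$. The top-order part of this equation is

$$
\sum_i\frac{\xi_i}{m_i}\,\partial_i\chi=0.
$$

So $\chi(\cdot,\xi)$ is invariant under translations along the vector $(\xi_i/m_i)_i$. For almost all $\xi$, these translations are dense in the torus $(\mathbb C/\Lambda)^n$, by Kronecker's theorem. Hence $\chi$ does not depend on $x$.

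Let $\dagger$ be the anti-automorphism of the algebra of differential operators given by $a(x)^\dagger=a(-x)$ and $\partial_i^\dagger=\partial_i$. We have $I(s)=\langle G\,e^{t\cdot\partial}\rangle$, and (G3) gives, coefficientwise in $t$,

$$
\big(G(x,t)\,e^{t\cdot\partial}\big)^\dagger=e^{t\cdot\partial}\circ G(-x,t)=G(-x-t,t)\,e^{t\cdot\partial}=G(x,t)\,e^{t\cdot\partial}.
$$

Thus $I_k^\dagger=I_k$ for all $k$, and so $P^\dagger=-P$. This means that $\chi(-x,\xi)=-\chi(x,\xi)$. Since $\chi$ does not depend on $x$, it vanishes, a contradiction.

### Step 4. The Hamiltonian and independence

The series $\log R_{ij}$ is divisible by $t_it_j$, and

$$
\log R_{ij}\equiv t_j\big(\zeta(x_i-x_j)-\zeta(x_i+t_i-x_j)\big)\pmod{t_j^2}. \tag{8}
$$

So $G=1+c\sum_{i<j}m_im_j\wp(x_i-x_j)\,t_it_j$ up to terms of degree at least $3$. This gives

$$
I_1=\sum_i\partial_i,\qquad I_2=\sum_{i<j}\partial_i\partial_j+\frac12\sum_i\Big(1-\frac1{m_i}\Big)\partial_i^2+\frac V2=\frac{I_1^2+H}2.
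$$

The part of $I_k$ of order $k$ is $e_k(\partial)$, where, by the binomial series,

$$
\sum_ks^ke_k(\xi)=\langle e^{t\cdot\xi}\rangle=\prod_i(1+sv_i)^{m_i},\qquad v_i=\xi_i/m_i.
$$

Taking logarithms shows that $e_1,\dots,e_n$ generate the same algebra as the power sums

$$
\pi_k=\sum_im_iv_i^k,\qquad 1\le k\le n.
$$

The Jacobian of the $\pi_k$ with respect to $v$ is $n!\prod_im_i\prod_{i<j}(v_j-v_i)\not\equiv0$. So the symbols $e_1,\dots,e_n$ are algebraically independent, and hence so are $I_1,\dots,I_n$. Theorem 1 is proved. ∎

## 3. Algebraic integrability

Consider an operator

$$
-\Delta+u,\qquad u=\sum_\alpha k_\alpha(k_\alpha+1)(\alpha,\alpha)\,\wp(\alpha(x)),\qquad k_\alpha\in\mathbb Z_{>0},
$$

on an $n$-dimensional complex Euclidean space. Here the $\alpha$ are finitely many pairwise non-proportional, non-isotropic linear forms with integer coefficients in some basis. It is a *generalised Lamé operator* if $u(x)-u(\rho x)$ is divisible by $(\alpha(x)-\omega)^{2k_\alpha+1}$ whenever $\rho$ is the orthogonal reflection in a hyperplane $\alpha(x)=\omega$ with $\omega\in\Lambda$.

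**Criterion** ([CEO, Theorem 3.8]). *Suppose a generalised Lamé operator belongs to a family of $n$ commuting operators with elliptic coefficients. Suppose their principal symbols are independent of $x$, are algebraically independent, and have no common zero other than $0$. Then the operator is algebraically integrable.*

*Proof of Theorem K(c).* Integrability is a case of Theorem 1. Let $m$ be an integer. If $m=-1$, then $c=0$, so all $I_k$ lie in $\mathbb C[\partial_1,\dots,\partial_n]$ and the claim is clear.

Now let $m\ne0,-1$. Then $H$ is a generalised Lamé operator for the metric $\sum m_i\,dx_i^2$, as noted in [CEO, §4.3]. Here is the check.

- For $\alpha=x_i-x_j$ with $i,j\ge2$, we have $k_\alpha=\max(m,-1-m)$, and $V$ is invariant under the reflections.
- For $\alpha=x_1-x_j$, we have $k_\alpha=1$. We need the normal derivative $m\partial_1-\partial_j$ of the other terms of $V$ to vanish on $x_1-x_j\in\Lambda$. It does, since it equals $2c\sum_{l\ne1,j}\big(\wp'(x_1-x_l)-\wp'(x_j-x_l)\big)$.

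Take the family $I_1,H,I_3,\dots,I_n$. At a common zero of its symbols, $\pi_1=\dots=\pi_n=0$. If some $v_i$ is nonzero, group the nonzero $v_i$ by value. By Vandermonde's determinant, each group has total mass $0$. But the mass of a group is either a positive integer or $r+1/m$ with $r\in\mathbb Z_{\ge0}$, and neither is $0$. So $v=0$, and the criterion applies. ∎

## 4. Khodarinova's operator

Assume (1). This section matches (3) with the notation of [K]. It uses only the definitions in that paper, which we first recall ([K, (6)–(14)], where $J$ is called $I$).

Write $\wp(z)=z^{-2}+\sum_{r\ge1}\gamma_{2r}z^{2r}$. The polynomials $\mathfrak D^k(\xi)=\sum_{0\le 2i\le k}p_{2i,k}\,\xi^{k-2i}$ are defined by $p_{0,0}=1$, by $p_{2i,2i}=0$ for $i\ge1$, and for $k>2i$ by

$$
p_{2i,k}=\frac{1-m(k-2i-1)}{k-2i}\,p_{2i,k-1}-(m+1)\sum_{r=1}^{i-1}(2r)!\binom{k-2i+2r+1}{2r+1}\gamma_{2r}\,p_{2i-2r-2,\,k-1}. \tag{9}
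$$

For $j\ge2$, let $\operatorname{ad}_j=[(m+1)\zeta(x_1-x_j),\,\cdot\,]$. Put $\operatorname{ad}_A=\prod_{j\in A}\operatorname{ad}_j$ and $\partial_B=\prod_{j\in B}\partial_j$.

For $C\subseteq\{2,\dots,n\}$, let $X_C$ be the sum, over all partitions of $C$ into pairs $\{j,k\}$, of $\prod c\,\wp(x_j-x_k)$. In particular $X_\emptyset=1$. For $S\ni1$, put

$$
\Theta_S=\sum_{A\subseteq S\setminus\{1\}}\operatorname{ad}_A\mathfrak D^{|S|-|A|}(\partial_1),\qquad
X_S=\sum_{C\subsetneq S\setminus\{1\}}X_C\,\Theta_{S\setminus C}.
$$

The terms of $\Theta_S$ with $2|A|>|S|$ vanish, and [K] omits them. Finally, $J=J_{\{1,\dots,n\}}$, where the $J_S$ are defined recursively by

$$
\sum_{B\subseteq S}(-1)^{|B|}J_{S\setminus B}\,\partial_B=X_S. \tag{10}
$$

Thus $J_\emptyset=1$ and $J_{\{j\}}=\partial_j$. In [K, (12)], the terms with $|B|\ge|S|-1$ are collected into a single multiple of $\partial_S$.

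**Proposition 3.** *Let $w=(t_1/\sigma(t_1))^{1+1/m}$, so that $\langle w\rangle=1+O(s^4)$ is a series with constant coefficients. Then $J$ is the coefficient of $s^n$ in $I(s)/\langle w\rangle$.*

*Proof.* We first solve (9). Put

$$
Z(z)=z\zeta(z)=1-\sum_{r\ge1}\frac{\gamma_{2r}}{2r+1}z^{2r+2},\qquad D=\sum_{k\ge0}s^k\mathfrak D^k(\xi).
$$

Multiplied by $k-2i$, recursion (9) is the coefficient of $s^k\xi^{k-2i-1}$ in

$$
\partial_\xi D=s\big((m+1)Z(\partial_\xi)-m-m\xi\partial_\xi\big)D.
$$

This equation and the condition $D|_{\xi=0}=1$ determine $D$. On the other hand,

$$
\nabla_1\big(t_1we^{t_1\xi}\big)=\big(1+t_1\xi-(1+1/m)Z(t_1)\big)\,we^{t_1\xi},
$$

so (6) shows that $\langle we^{t_1\xi}\rangle$ satisfies the same equation. Hence

$$
\sum_ks^k\mathfrak D^k(\xi)=\langle we^{t_1\xi}\rangle/\langle w\rangle. \tag{11}
$$

Next, inclusion–exclusion solves (10) as $J=\sum_BX_{\{1,\dots,n\}\setminus B}\,\partial_B$. Since $\Theta_{\{1\}}=\partial_1$, the terms with $1\in B$ supply exactly the terms $C=S\setminus\{1\}$ that are missing from the $X_S$. Therefore

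$$
J=\sum_{A,B,C}X_C\,\operatorname{ad}_A\big(\mathfrak D^{\,n-|A|-|B|-|C|}(\partial_1)\big)\,\partial_B, \tag{12}
$$

where $A,B,C$ run over pairwise disjoint subsets of $\{2,\dots,n\}$.

By (5), we may compute $I(s)=\langle Ge^{t\cdot\partial}\rangle$ modulo $t_2^2,\dots,t_n^2$. We have

$$
\operatorname{ad}_je^{t_1\partial_1}=(m+1)\big(\zeta(x_1-x_j)-\zeta(x_1+t_1-x_j)\big)e^{t_1\partial_1}
$$

and $cm_1=m+1$. So (8) gives

$$
Ge^{t\cdot\partial}\equiv\prod_{2\le j<k}\big(1+c\,\wp(x_j-x_k)\,t_jt_k\big)\cdot\Big[\prod_{j\ge2}(1+t_j\operatorname{ad}_j)\big(we^{t_1\partial_1}\big)\Big]\cdot\prod_{j\ge2}(1+t_j\partial_j).
$$

Expand the three products, apply $\langle\cdot\rangle$, divide by $\langle w\rangle$ and use (11). The coefficient of $s^n$ is (12). ∎

*Proof of Theorem K(a) and (b).* Put $M=\sum_im_i$. From (3) and (2),

$$
[\theta,I(s)]=-\Big\langle\sum_im_it_i\,Ge^{t\cdot\partial}\Big\rangle,\qquad
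\Big\langle\sum_im_it_i\,t^\alpha\Big\rangle=s\,(M-|\alpha|)\,\langle t^\alpha\rangle.
$$

Hence $[\theta,I_{k+1}]=(k-M)I_k$. Together with Proposition 3, this shows that $J$ and all the $L_k$ are linear combinations of $I_0,\dots,I_n$ with constant coefficients. Both claims now follow from Theorem 1. ∎

**Remarks.**

1. The last computation gives $L_{n-1}=\prod_{k=1}^{n-1}(k-M)\cdot I_1$. This vanishes when $-1/m\in\{1,\dots,n-2\}$, so for those $m$ the operators $L_0,\dots,L_{n-1}$ are not independent. The operators $I_1,\dots,I_n$ are independent for every $m\ne0$.

2. The value $m=0$ is excluded by $m_1=1/m$, as in [K]. However, $H$ and $J$ are polynomial in $m$, so $[H,J]=0$ persists at $m=0$. There $H$ is simply a sum of $n-1$ commuting Lamé operators.
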